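\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the birth of Lorenz attractors and Sim\'o angels from the $\mathbb{Z}_4$-symmetric triple instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Karatetskaia, Kazakov, Safonov and Turaev, a $\mathbb{Z}_4$-symmetric equilibrium with three zero eigenvalues can give birth to Lorenz attractors and to Sim\'o angels, each in infinitely many parameter regions. We give a short self-contained proof. The main obstacle is that the saddle index is small, so the return map is not expanding in the natural coordinates. The original argument refers to a separate paper at this point. We use an elementary inequality, which provides an explicit expanding metric for every saddle index in $(0,1)$. The reduction of the flow to this map rests on the implicit function theorem and Gronwall's inequality.
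\end{abstract}

\section{Introduction and main results}\label{sec1}

Three zero eigenvalues are enough for an equilibrium to give birth to chaos \cite{ACST}, and a symmetry can make this chaos robust. For an axial $\mathbb{Z}_2$-symmetry the normal form is the Shimizu--Morioka system \cite{SST}, which has a Lorenz attractor by the computer-assisted result of \cite{CTZ}. Karatetskaia, Kazakov, Safonov and Turaev \cite{KKST,KKSTnum} found that a $\mathbb{Z}_4$-symmetry produces both Lorenz attractors and attractors of another kind, which they named Sim\'o angels. The purpose of this paper is to simplify the proof of their main theorem.

Let $u=x+iy$ and $S(u,z)=(iu,-z)$. On the center manifold, an $S$-symmetric unfolding of the triple zero eigenvalue has the form
\begin{equation}\label{NF}
\begin{aligned}
\dot u&=(-\gamma+i\beta)u+a_0zu^*+a_1u^2u^*+a_2z^2u+a_3(u^*)^3+O_4,\\
\dot z&=\mu z+b_0u^2+b_0^*(u^*)^2+b_1z^3+b_2zuu^*+O_4 .
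\end{aligned}
\end{equation}
Here $\gamma,\beta,\mu$ are small real parameters, the star denotes complex conjugation, $b_1,b_2$ are real, and $O_4$ collects the terms of order at least four. All vector fields are assumed sufficiently smooth in the coordinates and parameters. We suppose that at $\gamma=\beta=\mu=0$
\begin{equation}\label{cond}
b_1<0,\qquad \re(a_0b_0)<0,
\end{equation}
and we write $\alpha$ for the value of $|a_0|/\sqrt{|b_1|}$ there. For small $\mu>0$ the invariant $z$-axis carries the equilibrium $O=(0,0)$, an equilibrium $O^+$ above it, and $O^-=S(O^+)$.

\begin{theorem}\label{thHet}
Assume \eqref{cond}. There is a smooth function $\rho_*$, defined near $(0,0)$, with $\rho_*(0,0)=1/2$ and the following property. If $\mu>0$ and $\beta/\sqrt\mu$ are small and
$$
\gamma=h(\beta,\mu):=\alpha\sqrt\mu\;\rho_*\Bigl(\frac{\beta}{\alpha\sqrt\mu},\sqrt\mu\Bigr),
$$
then all four unstable separatrices of $O^+$ and $O^-$ tend to $O$.
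\end{theorem}

The main theorem describes what happens when this connection splits. The attractors are defined in Section \ref{sec2}.

\begin{theorem}\label{thMain}
Assume \eqref{cond}. For every sufficiently small $\mu>0$, the $(\gamma,\beta)$-plane contains two infinite sequences of pairwise disjoint, open, connected regions
$$
\mathcal A^L_k\subset\{\gamma>h(\beta,\mu)\},\qquad \mathcal A^S_k\subset\{\gamma<h(\beta,\mu)\},
$$
each having the point $(h(0,\mu),0)$ on its boundary. System \eqref{NF} has a symmetric pair of Lorenz attractors in $\mathcal A^L_k$ and a four-winged Sim\'o angel in $\mathcal A^S_k$.
\end{theorem}

These are Theorems 1.2 and 1.3 of \cite{KKST} (we follow the numbering of the arXiv version). Two details are worded as in the proofs of that paper rather than as in its introduction. First, $h$ is smooth in $\beta/\sqrt\mu$ and $\sqrt\mu$, as in \cite[Theorem 4.1]{KKST}. Second, the two half-planes are interchanged in the statement of \cite[Theorem 1.3]{KKST}. This is a misprint: Section 5 of that paper also finds the Lorenz attractors at $\gamma>h$. A separate result, \cite[Theorem 1.1]{KKST}, obtains Lorenz attractors in another part of the parameter space by a reduction to \cite{CTZ}. We neither use it nor reprove it.

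From \cite{KKST} we keep the general plan: rescale \eqref{NF} to find an explicit heteroclinic connection, compose the transition maps along it, and tune the angle through which orbits turn near $O$. The plan belongs to the line of Shilnikov's criteria for the birth of Lorenz attractors \cite{Sh81,Rob,Rych,OT}. It leads to a return map close to
\begin{equation}\label{cmap}
Y\mapsto\pm(-1+c|Y|^\nu)\sign Y ,
\end{equation}
where $\nu$ is the saddle index of $O^\pm$; see \cite{KKSS} for recent work involving this family. We simplify the argument in three places.

\emph{Expansion.} The map \eqref{cmap} preserves $[-1,1]$ only if $c\le2$, and its slope exceeds $1$ there only if $c\nu>1$. Direct estimates thus require $\nu>1/2$, whereas $\nu=O(\sqrt\mu)$ in \eqref{NF}. The case that is needed is quoted in \cite[Theorem 5.3]{KKST} from a forthcoming paper, announced as a full description of the hyperbolicity region of \eqref{cmap}. One good value of $c$ for each $\nu$ is enough, and Lemma \ref{lemExp} shows in a few lines that $c=\nu^{-\nu}$ is such a value. Changing the metric to reveal expansion is a classical device; the point is the explicit choice.

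\emph{The return map.} Since the expansion tolerates a small fixed error, we need neither the refined normal forms at the saddles \cite{book} nor sharp asymptotics. Two applications of Gronwall's inequality suffice. The parameter regions then appear as neighborhoods of level sets of one continuous function.

\emph{The connection.} The integral equations of \cite[Section 4]{KKST} are not needed. The splitting computation which precedes them there already allows one to apply the implicit function theorem.

The longer computations of \cite{KKST} also give information which is not part of the two theorems, such as the linear terms of $\rho_*$ and the regions with small $k$. We do not recover it.

\section{Pseudohyperbolic attractors}\label{sec2}

We use the definitions of \cite{KKST,KKSTnum}, which are based on \cite{ABS,TS}.

\begin{definition}
A flow $V_t$ in $\mathbb R^3$ is pseudohyperbolic in a strictly forward invariant domain $\mathcal D$ if there is a continuous invariant splitting over $\mathcal D$ into a line field $E^{ss}$ and a plane field $E^{cu}$ such that the quantities
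\begin{equation}\label{three}
\|DV_t|_{E^{ss}}\|,\qquad \|DV_t|_{E^{ss}}\|\cdot\|(DV_t|_{E^{cu}})^{-1}\|,\qquad |\det DV_t|_{E^{cu}}|^{-1}
\end{equation}
decay exponentially as $t\to+\infty$, uniformly in $\mathcal D$.
\end{definition}

Consider the following conditions on an $S$-symmetric flow.
\begin{itemize}
\item[(A1)] The $z$-axis contains two saddles $O^+$ and $O^-=S(O^+)$.
\item[(A2)] Their eigenvalues satisfy $\lambda_1>0>\lambda_2>\lambda_3$ and $\nu:=-\lambda_2/\lambda_1<1$, and the $z$-axis is the eigendirection of $\lambda_2$.
\item[(A3)] The flow is pseudohyperbolic in a bounded open set $\mathcal D$ containing $O^\pm$.
\item[(A4)] There are cross-sections $\Pi^+$ and $\Pi^-=S(\Pi^+)$ in $\mathcal D$, transverse to $W^s(O^+)$ and $W^s(O^-)$ respectively. Every forward orbit in $\mathcal D$ tends to $O^\pm$ or crosses $\Pi=\Pi^+\cup\Pi^-$.
\end{itemize}
Let $T$ be the first return map to $\Pi$. Under (A1)--(A4), the flow has a \emph{symmetric pair of Lorenz attractors} if $T$ takes each of $\Pi^\pm$ into itself, and a \emph{Sim\'o angel} if $T$ interchanges them. The attractors are the two sets of points attainable from $O^+$ and from $O^-$ by pseudo-orbits with arbitrarily small jumps. The angel is \emph{four-winged} if these sets coincide.

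Our model for $T$ is
$$
f(Y)=\frac{|Y|^\nu-1}{\nu}\,\sign Y,\qquad f'(Y)=|Y|^{\nu-1}.
$$
In the variable $\nu Y$ this is \eqref{cmap} with $c=\nu^{-\nu}$.

\begin{lemma}\label{lemExp}
Let $0<\nu<1$ and $K=1/(1-\nu)$. Then $f$ expands the metric $|dY|/(K+Y^2)$, that is,
$$
m(Y):=\frac{f'(Y)\,(K+Y^2)}{K+f(Y)^2}>1\qquad\text{for all } Y\ne0 .
$$
\end{lemma}

\begin{proof}
We may take $Y=e^t>0$. The convexity of $\sinh$ on $[0,\infty)$ and of $\exp$ gives
\begin{align*}
Y^{-\nu}f(Y)^2&=\Bigl(\frac2\nu\sinh\frac{\nu t}2\Bigr)^2\le\Bigl(2\sinh\frac t2\Bigr)^2=Y+\frac1Y-2,\\
Y^{-\nu}K&\le K\Bigl(\frac\nu Y+1-\nu\Bigr)=\frac{K-1}Y+1 .
\end{align*}
Adding these and multiplying by $Y^\nu$, we get $K+f(Y)^2\le Y^{\nu-1}(K+Y^2)-Y^\nu$.
\end{proof}

The rest of this section draws the consequences of the lemma by standard arguments.

\begin{definition}\label{defModel}
An $S$-symmetric flow satisfying {\rm(A1), (A2)} is $\eta$-close to the model if it has disjoint cross-sections $\Pi^+$ and $\Pi^-=S(\Pi^+)$, each with coordinates $|X|\le1$, $|Y|\le1+1/\nu$, such that:
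\begin{itemize}
\item[{\rm(a)}] the orbits starting on $\Pi^\pm\cap\{Y=0\}$ tend to $O^\pm$ tangentially to the $z$-axis without returning to $\Pi$, and each unstable separatrix of $O^\pm$ reaches $\Pi$ at an interior point;
\item[{\rm(b)}] on each of the four components of $\Pi\setminus\{Y=0\}$ the return map is defined and smooth, and $T(X,Y)=(0,\pm f(Y))+\Delta(X,Y)$ with
\begin{equation}\label{model}
|\Delta|\le\eta,\qquad|\partial_X\Delta|\le\eta,\qquad|\partial_Y\Delta|\le\eta|Y|^{\nu-1}.
\end{equation}
\end{itemize}
\end{definition}

\begin{proposition}\label{propModel}
There is $\eta_0>0$, depending only on $\nu$ and locally uniform in $\nu\in(0,1)$, such that a flow which is $\eta$-close to the model with $\eta\le\eta_0$ satisfies {\rm(A3)} and {\rm(A4)}.
\end{proposition}

\begin{proof}
\emph{Hyperbolicity of $T$.} On $\Pi$ we have $|f|\le1/\nu$, so the image of $T$ stays away from $\partial\Pi$. Also $m\ge m_0>1$ on $\Pi$, by Lemma \ref{lemExp} and because $m\to\infty$ as $Y\to0$. In the coordinates $X$ and $Z=\int_0^Y ds/(K+s^2)$, estimates \eqref{model} give
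$$
DT=\begin{pmatrix}O(\eta)&O(\eta)\,m\\ O(\eta)&\pm(1+O(\eta))\,m\end{pmatrix}.
$$
For small $\eta$, the cone $C^u=\{|dX|\le|dZ|\}$ is therefore mapped strictly into itself, and $|dZ|$ grows on it by a factor at least $m_0(1-O(\eta))>1$. Vectors whose images are outside $C^u$ are contracted by a factor $O(\eta)$. Since $\det DT=O(\eta)m$, the map also contracts by a factor $O(\eta)$ both the differences of slopes in $C^u$ and the quotient of the tangent plane by any line of $C^u$.

Thus $T$ is singular hyperbolic. The passage from this fact to (A3) and (A4) is taken as known in \cite{KKST}; we include it for completeness.

\emph{The domain.} Let $N$ be the union of $O^\pm$, their unstable separatrices and the forward orbits of $\Pi$. This set is compact and forward invariant. An orbit starting near $N$ stays near $N$, and either tends to $O^\pm$ or meets $\Pi$ and so enters $N$. Hence $\Lambda=\bigcap_{t\ge0}V_t(N)$ is asymptotically stable. It has a smooth Lyapunov function which is proper on its basin \cite{Wilson}. A sublevel set containing $N$ is a bounded domain $\mathcal D$ that satisfies (A4) and has boundary transverse to the flow.

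\emph{The plane field.} Call a plane at a point of $\Pi$ admissible if it is spanned by the velocity vector and a line of $C^u$. Consider the flow induced on pairs (point, plane). The pair formed by $O^\pm$ and its $(\lambda_1,\lambda_2)$-eigenplane is a hyperbolic equilibrium, with eigenvalues $\lambda_1,\lambda_2,\lambda_3,\lambda_3-\lambda_1,\lambda_3-\lambda_2$. Its unstable manifold is a curve, which defines an invariant plane field $E^{cu}$ along $W^u(O^\pm)$. Its stable manifold contains all admissible planes over $\Pi^\pm\cap\{Y=0\}$. Indeed, such a plane contains the velocity, whose direction tends to the $\lambda_2$-direction, and a vector transverse to $W^s(O^\pm)$, whose direction tends to the $\lambda_1$-direction. Consequently,
\begin{itemize}
\item[$(*)$] as $Y\to0$, admissible planes carried past $O^\pm$ converge to $E^{cu}$ on $W^u(O^\pm)$.
\end{itemize}
In particular, $E^{cu}$ is admissible where the separatrices cross $\Pi$.

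The backward orbit of any other point $p\in\Lambda$ crosses $\Pi$ infinitely often. By the contraction of slopes, the admissible planes brought to $p$ from earlier and earlier crossings shrink to a single plane $E^{cu}(p)$. The invariant field $E^{cu}$ is continuous at such a point, because nearby backward orbits follow that of $p$ through arbitrarily many crossings. It is continuous at the points of $W^u(O^\pm)$ by $(*)$.

\emph{The rates.} Consider \eqref{three} over $\Lambda$, with the quotient $\mathbb R^3/E^{cu}$ in place of $E^{ss}$. The logarithms of the three quantities are continuous subadditive cocycles. The uniform growth rate of such a cocycle over a compact set is the supremum of its growth rates for ergodic measures \cite{Sch,SS}, and the supremum is attained by upper semicontinuity. For the measures at $O^\pm$ the rates are $\lambda_3$, $\lambda_3-\lambda_2$ and $-\lambda_1-\lambda_2$, which are negative. For any other ergodic measure, a typical orbit crosses $\Pi$ with positive frequency. By the estimates on $DT$, its Lyapunov exponents in $E^{cu}$ are $0$ and a positive number, and its exponent in the quotient is negative. So the three rates are again negative, and the decay is uniform on $\Lambda$.

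The decay of the second quantity makes the graph transform a contraction, which yields a continuous invariant complement $E^{ss}$ over $\Lambda$. Invariant cones around $E^{ss}$ and $E^{cu}$, together with the estimates, persist in a neighborhood of $\Lambda$, which $\overline{\mathcal D}$ enters in bounded time. This determines $E^{ss}$ on $\overline{\mathcal D}$. To extend $E^{cu}$, take a continuous plane field on $\partial\mathcal D$ transverse to $E^{ss}$ and transport it by the flow. The result is continuous at $\Lambda$ because the cones around $E^{cu}$ are contracted. This proves (A3).
\end{proof}

The next statement serves only to count the wings. Its proof is the $\sqrt2$ argument of Williams \cite{Wil}.

\begin{proposition}\label{propWings}
If $\nu$ is small enough, then $\eta_0$ can be chosen so that every Sim\'o angel given by Proposition \ref{propModel} is four-winged.
\end{proposition}

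\begin{proof}
We have
$$
m(e^t)=\frac{e^t+Ke^{-t}}{Ke^{-\nu t}+\bigl(\frac2\nu\sinh\frac{\nu t}2\bigr)^2}.
$$
This is at least $e^{|t|/2}/6$ for $\nu\le1/2$, and it tends to $2\cosh t/(1+t^2)$ locally uniformly as $\nu\to0$. Since $2\cosh t\ge2+t^2+t^4/12>\sqrt2\,(1+t^2)$, we can take $m_0>\sqrt2$ for small $\nu$. For small $\eta$, the map $T$ then stretches the $Z$-length of curves tangent to $C^u$ by a factor at least $m_1>\sqrt2$.

If such a curve missed $W^s(O^+)$, its iterates could be cut only on $\Pi^-$, that is, at every second step. The length of the longest piece would grow by a factor $m_1^2/2>1$ every two steps, which is impossible. So $W^s(O^+)$, and likewise $W^s(O^-)$, is dense in $\Pi$. Hence each saddle is attainable from the other.
\end{proof}

\section{Existence of the heteroclinic connection}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thHet}]
Put $\mu=\varepsilon^2$, $\gamma=\alpha\varepsilon\rho$, $\beta=\alpha\varepsilon\omega$, and rescale:
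$$
u=\frac{\alpha\varepsilon\,e^{i\arg(a_0)/2}}{\sqrt{2|\re(a_0b_0)|}}\,u_{new},\qquad z=\frac{\varepsilon}{\sqrt{|b_1|}}\,z_{new},\qquad t_{new}=\alpha\varepsilon t,
$$
with the coefficients taken at zero parameter values. By \eqref{cond}, system \eqref{NF} becomes
\begin{equation}\label{resc}
\begin{aligned}
\dot x&=(z-\rho)x-\omega y+O(\varepsilon),\\
\dot y&=\omega x-(z+\rho)y+O(\varepsilon),\\
\dot z&=y^2-x^2+Bxy+O(\varepsilon),
\end{aligned}
\end{equation}
where $B$ is a real constant. This system is smooth in $(\rho,\omega,\varepsilon)$, including at $\varepsilon=0$. On the axis it reads $\dot z=(\varepsilon/\alpha)(z-z^3+O(\varepsilon))$, so $O^\pm$ extend smoothly to $\varepsilon=0$, where they lie at $z=\pm1$.

At $(\rho,\omega,\varepsilon)=(\frac12,0,0)$ the eigenvalues are $-\frac12,-\frac12,0$ at $O$ and $\frac12,0,-\frac32$ at $O^+$. For nearby parameters, $O$ therefore has a strong stable surface and $O^+$ has a strong unstable curve. Both are unique, and their compact pieces depend smoothly on the parameters \cite{HPS,book}. For $\varepsilon>0$ they are $W^s(O)$ and $W^u(O^+)$, and we keep this notation at $\varepsilon=0$. Let $\Gamma$ be the separatrix of $O^+$ that leaves into $x>0$.

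When $\omega=\varepsilon=0$, the plane $y=0$ is invariant and $x^2+(z-\rho)^2$ is conserved on it. Thus $\Gamma$ is a half-circle of radius $1-\rho$ centered at $(x,z)=(0,\rho)$, and $W^s(O)$ meets the plane along the concentric circle of radius $\rho$. This intersection is transverse near $O$, where $W^s(O)$ is horizontal, and hence along the whole orbits.

Fix a small $r_0>0$. For $(\rho,\omega,\varepsilon)$ near $(\frac12,0,0)$, let $\delta$ be the height of $\Gamma$ above $W^s_{loc}(O)$ at the point where $\Gamma$ enters the cylinder $|u|=r_0$ near $O$. This is a smooth function, and
$$
\delta(\rho,0,0)=\sqrt{\rho^2-r_0^2}-\sqrt{(1-\rho)^2-r_0^2}.
$$
So $\delta=0$ and $\partial_\rho\delta>0$ at $(\frac12,0,0)$. By the implicit function theorem, the equation $\delta=0$ defines a smooth surface $\rho=\rho_*(\omega,\varepsilon)$. On it $\Gamma\subset W^s(O)$, and the other three separatrices are the images of $\Gamma$ under powers of $S$.
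\end{proof}

The proof also shows that
\begin{equation}\label{signdelta}
\sign\delta=\sign\bigl(\gamma-h(\beta,\mu)\bigr).
\end{equation}

\section{A criterion for the birth of attractors from the connection}\label{sec4}

Consider a family of $S$-symmetric vector fields with two small parameters $\theta,\delta$, and assume the following.
\begin{itemize}
\item[(B1)] The linear part at $O$ is a positive multiple of $(u,z)\mapsto((-\kappa+i\theta)u,\,z)$. The upper and lower unstable separatrices of $O$ tend to saddles $O^+$ and $O^-$, which satisfy (A1), (A2).
\item[(B2)] $\kappa\nu>1$. In particular, $\kappa>1$.
\item[(B3)] A separatrix $\Gamma$ of $O^+$ enters a small cylinder $|u|=r_0$ near $O$ at height $\delta$ above $W^s_{loc}(O)$.
\item[(B4)] For $\theta=\delta=0$, the tangent plane to $W^s(O)$ at $\Gamma(t)$ tends to the horizontal plane as $t\to-\infty$.
\end{itemize}
Decreasing $r_0$ multiplies $\delta$ by a smooth positive factor, which is only a change of parameters. By the symmetry $S^2$, conditions (B3) and (B4) hold for both separatrices of $O^+$, and the horizontal plane is the $(\lambda_1,\lambda_3)$-eigenplane of $O^+$. Condition (B4) is the usual strong inclination property; compare \cite{Deng}. The following is a version of \cite[Theorem 5.1]{KKST}.

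\begin{theorem}\label{thCrit}
Assume {\rm(B1)--(B4)} and let $\eta>0$. Each of the half-planes $\delta>0$ and $\delta<0$ contains infinitely many disjoint, open, connected regions, with $(0,0)$ on their boundaries, in which the flow is $\eta$-close to the model. The return map preserves each of $\Pi^\pm$ for $\delta>0$ and interchanges them for $\delta<0$.
\end{theorem}

We first estimate the passages near the saddles. Changes of time do not affect transition maps, so we make them freely. All estimates are uniform in the parameters.

\medskip
\noindent\textbf{Passage near $O^+$.} Start from the eigencoordinates at $O^+$ and subtract the graphs of the local invariant manifolds. This gives coordinates $(v,w)=(v_1,v_2,w)$ in which $W^s_{loc}=\{w=0\}$, $W^u_{loc}=\{v=0\}$, and $S^2$ changes the signs of $v_1$ and $w$. The $z$-axis becomes the $v_2$-axis, which we direct towards $O$. Divide the vector field by the smooth positive function $\dot w/w$, and magnify the coordinates by a factor $1/r$, where $r$ is small. In the unit cube we obtain
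\begin{equation}\label{locplus}
\dot w=w,\quad \dot v=F(v,w),\quad F(0,w)=0,\quad D_vF=-\diag(\nu',\nu)+O(r)(|v|+|w|),
\end{equation}
where $\nu'=-\lambda_3/\lambda_1>\nu$ and $|v|$ is the maximum norm. We transport these coordinates to $O^-$ by $S$.

\begin{lemma}\label{lemPlus}
Let $r$ be small and $|X|\le1$. The orbit of $(X,1,0)$ tends to $O^+$ tangentially to the axis. If $w>0$ and $w^{\nu'-\nu}\le r$, the orbit of $(X,1,w)$ reaches $\Sigma=\{w=1\}$ at a point $v(X,w)$ such that
$$
v=O(w^\nu),\qquad\partial_Xv=O(r)\,w^\nu,\qquad\partial_wv=\nu w^{\nu-1}\bigl(e_2+O(r)\bigr).
$$
Here $e_2=(0,1)$, and the implied constants do not depend on $r$.
\end{lemma}

\begin{proof}
By \eqref{locplus}, $|v|$ decreases at an exponential rate at least $\nu/2$, and the sector $|v_1|\le v_2$ is forward invariant. So the orbit of $(X,1,0)$ tends to $O^+$ outside the strong stable manifold, which proves the first claim.

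For $w>0$, let time $s$ run from $s_0=\ln w$ to $0$, so that $dv/ds=F(v,e^s)$. The error term in \eqref{locplus} has integral $O(r)$ along the orbit. Let $J(s)$ be the fundamental matrix of the variational equation, with $J(s_0)=I$. Gronwall's inequality, applied to $e^{\nu(s-s_0)}J(s)$, gives
$$
w^{-\nu}J(0)=\diag(w^{\nu'-\nu},1)+O(r)=\diag(0,1)+O(r).
$$
Now $\partial_Xv$ is the first column of $J(0)$, and
$$
w\,\partial_wv=\partial_{s_0}v=-J(0)F(X,1,w)=J(0)\bigl((\nu'X,\nu)+O(r)\bigr).
$$
This gives both derivatives. The bound on $v$ follows by integrating from $w=0$.
\end{proof}

\noindent\textbf{Passage near $O$.} Replace $z$ by the height above $W^s_{loc}(O)$, divide the vector field by $\dot z/z$, and magnify the coordinates. With $u=\varrho e^{i\psi}$ we obtain
$$
\dot z=z,\qquad\dot u=u\bigl(-\kappa+i\theta+q(\varrho,\psi,z)\bigr),\qquad \varrho\le1,\ |z|\le1 .
$$
The function $q$ is smooth because $\dot u$ vanishes on the axis. It satisfies $q(0,\psi,0)=0$, and we choose the magnification so that $|q|<\kappa-1$. We take $\varrho=1$ as the cylinder in (B3), so that $\Gamma$ meets it at $z=\delta$.

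The flow along the axis defines a local diffeomorphism $u\mapsto v_1+iw$ from the lid $z=1$ to the plane $v_2=1$ near $O^+$, taking $0$ to $0$. We fix the sign of $w$ so that this map preserves orientation. By symmetry, so does the map from the lid $z=-1$ to the plane $v_2=1$ near $O^-$.

\begin{lemma}\label{lemO}
For bounded $\varphi$ and large $\tau$, the orbit of $(u,z)=(e^{i\varphi},\pm e^{-\tau})$ meets the plane $v_2=1$ near $O^\pm$ at the point $v_1+iw=e^{R+i\Phi}$, where $R$ and $\Phi$ are smooth in $\varphi,\tau$ and the parameters. Their first and second derivatives in $(\varphi,\tau)$ are bounded, and
$$
R=-\kappa\tau+O(1),\qquad\Phi=\theta\tau+O(1),\qquad\partial_\tau\Phi=e^{O(1)}\,\theta+O(e^{-\tau/2}).
$$
\end{lemma}

\begin{proof}
Put $\zeta=\ln\varrho+i\psi$ and use the time $s=\ln|z|\in[-\tau,0]$. Then
$$
\dot\zeta=-\kappa+i\theta+q,\qquad\zeta(-\tau)=i\varphi .
$$
The function $q$ and its derivatives in $(\re\zeta,\im\zeta,s)$ are $O(\varrho+e^s)$. Since $\varrho\le e^{-(s+\tau)}$, they have bounded integrals along the orbit. Hence $\zeta(0)=(-\kappa+i\theta)\tau+O(1)$, and by Gronwall's inequality the first and second derivatives of $\zeta(s)$ in $(\varphi,\tau)$ are bounded.

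Let $\xi(s)=\partial_\tau\zeta(s)$. It solves the variational equation, and $\xi(-\tau)=\dot\zeta(-\tau)$. The function $\dot\zeta$ solves the same equation with the additional term $\partial_sq=O(e^s)$. Therefore $\xi-\dot\zeta=O(e^s)$, and at the middle of the passage
$$
\im\xi(-\tau/2)=\theta+O(e^{-\tau/2}).
$$
On the second half of the passage we use the scalar equation
$$
\frac{d}{ds}\im\xi=(\im\partial_\psi q)\,\im\xi+O(\varrho).
$$
Its coefficient has a bounded integral, and its last term has integral $O(e^{-\tau/2})$. So $\im\xi(0)=e^{O(1)}\theta+O(e^{-\tau/2})$.

Finally, a local diffeomorphism of the plane which fixes $0$ and preserves orientation has the form $\zeta\mapsto\zeta+p(\varrho,\psi)$, where $p$ is smooth and periodic in $\psi$, and $1+\im\partial_\psi p>0$ for small $\varrho$. On the lid $\varrho\le e^{-\tau}$, so composing with such a map preserves all the estimates.
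\end{proof}

\begin{proof}[Proof of Theorem \ref{thCrit}]
It is enough to obtain \eqref{model} with $O(\eta)$ in place of $\eta$. Below, the constants in $O(\eta)$ do not depend on $r$ or $\eta$; other constants may.

\emph{Transition along the separatrix.} Let $\Gamma$ be the separatrix with $w>0$. The flow along it defines a local diffeomorphism $v\mapsto(\varphi,z)$ from $\Sigma$ to the cylinder $\varrho=1$, taking $0$ to a point $(\varphi_0,\delta)$. At $v=0$ and $\theta=\delta=0$, the kernel of $dz$ is the tangent line to $W^s(O)\cap\Sigma$. By (B4), it tends to the $v_1$-axis as $r\to0$. We can therefore fix $r\le\eta$ and a constant $a\ne0$ so that
\begin{equation}\label{dz}
dz=a\bigl(dv_2+O(\eta)|dv|\bigr)
\end{equation}
for small $v$, small $\delta$ and $|\theta|\le\theta_*$, with some $\theta_*>0$.

\emph{Choice of scale and parameters.} Fix the sign of $\delta$, and put $\sigma=\sign(a\delta)$ and $\tau_0=\ln(1/|\delta|)$. We work in the domain
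$$
\mathcal P=\{\tau_0>\tau_*,\ \ 1/\tau_0\le\theta\le\theta_*\}
$$
with $\tau_*$ large. The symbol $o(\cdot)$ refers to the limit $\tau_0\to\infty$, uniformly in $\mathcal P$. Every positive power of $|\delta|$ is $o(\theta)$ there.

Let $R_0,\Phi_0,\Psi$ be the values of $R,\Phi,\partial_\tau\Phi$ at $(\varphi_0,\tau_0)$. By Lemma \ref{lemO}, $e^{R_0}=O(|\delta|^\kappa)$ and $\Psi=e^{O(1)}\theta$. Define $L,\chi,\ell>0$ by
\begin{equation}\label{scale}
L^{1-\nu}=\frac{\nu|a|\,e^{R_0}\Psi}{|\delta|},\qquad\chi=\frac{L^\nu}{|\delta|},\qquad\ell=Le^{-R_0}=\nu|a|\Psi\chi .
\end{equation}
Then $L=O(|\delta|^{(\kappa-1)/(1-\nu)})$ and $\chi=O(|\delta|^{(\kappa\nu-1)/(1-\nu)})$. By (B2), both $\chi$ and $\ell$ are $o(\theta)$. Set
$$
H=\Phi_0-\sigma\ell/\nu,\qquad\mathcal U_k=\{(\theta,\delta)\in\operatorname{int}\mathcal P:\ |H-\pi k|<\eta\ell\}.
$$
The functions $H$ and $\ell$ are continuous and $\ell$ is small, so the sets $\mathcal U_k$ are open and disjoint.

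\emph{The return map in $\mathcal U_k$.} In the planes $v_2=1$ near $O^\pm$, put $X=v_1$ and $Y=w/L$, and let $\Pi^\pm$ be the rectangles $|X|\le1$, $|Y|\le1+1/\nu$. By symmetry it suffices to consider a point of $\Pi^+$ with $Y>0$. By Lemma \ref{lemPlus}, its orbit meets $\Sigma$ at $v=O(L^\nu)$, and
\begin{equation}\label{dv}
dv=\nu L^\nu\bigl[(e_2+O(\eta))\,Y^{\nu-1}dY+O(\eta)\,dX\bigr].
\end{equation}
The orbit then meets the cylinder at $z=\delta(1+O(\chi))$. So it proceeds towards $O^+$ if $\delta>0$ and towards $O^-$ if $\delta<0$, and Lemma \ref{lemO} applies with $(\varphi,\tau)=(\varphi_0,\tau_0)+O(\chi)$. Since $\chi,\ell=o(\theta)$, the bounds on the derivatives give
$$
R=R_0+o(1),\qquad\Phi=\pi k+o(\theta),\qquad\partial_\tau\Phi=\Psi\,(1+o(1)).
$$
The orbit arrives at the point $\bar X=e^R\cos\Phi$, $\bar w=e^R\sin\Phi$. Hence
$$
\partial_\tau\bar w=(-1)^ke^{R_0}\Psi\,(1+o(1)),\qquad\partial_\varphi\bar w=O(e^{R_0}).
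$$
Here $d\tau=-dz/z$ and $d\varphi=O(|dv|)$. Since $\Psi/|\delta|\to\infty$, the contribution of $d\varphi$ is negligible, and \eqref{dz}, \eqref{scale} yield
$$
d\bar w=(-1)^{k+1}\sigma\,\frac{L^{1-\nu}}{\nu}\bigl(dv_2+O(\eta)|dv|\bigr).
$$
Substituting \eqref{dv}, we find for $\bar Y=\bar w/L$ that
$$
d\bar Y=(-1)^{k+1}\sigma\,(1+O(\eta))\,f'(Y)\,dY+O(\eta)\,dX .
$$
As $Y\to0^+$, the value $\bar Y$ tends to the coordinate of the separatrix. By the definition of $\mathcal U_k$, this coordinate is
$$
\frac{\sin\Phi_0}{\ell}=\frac{(-1)^k\sigma}{\nu}+O(\eta)=(-1)^{k+1}\sigma f(0^+)+O(\eta).
$$
Integration in $Y$ gives $\bar Y=(-1)^{k+1}\sigma f(Y)+O(\eta)$. For the other coordinate, $\bar X=O(|\delta|^\kappa)$ and $d\bar X=O(|\delta|^{\kappa-1})|dv|$.

These estimates prove \eqref{model} and show that the separatrix arrives in the interior of $\Pi$. With the first claim of Lemma \ref{lemPlus}, they show that the flow is $O(\eta)$-close to the model throughout $\mathcal U_k$.

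\emph{The regions.} It remains to find a component of $\mathcal U_k$ that reaches $(0,0)$. By Lemma \ref{lemO},
\begin{equation}\label{H}
H=\theta\tau_0+O(1).
\end{equation}
Thus, for all large $k$, we have $H<\pi k$ on the side $\theta=1/\tau_0$ of $\mathcal P$. On the side $\theta=\theta_*$ we have $H>\pi k$ for $\tau_0\ge\tau_k$, with some $\tau_k>\tau_*$.

We use the classical fact that if a continuous function has opposite signs on two opposite sides of a rectangle, then its zero set contains a continuum joining the other two sides. It shows that, for each integer $n>\tau_k$, the level $H=\pi k$ contains a continuum in $\mathcal U_k$ joining $\tau_0=\tau_k$ to $\tau_0=n$. The compact set $\{H=\pi k,\ \tau_0=\tau_k\}$ is covered by finitely many components of $\mathcal U_k$. One of them contains infinitely many of these continua, so $\tau_0$ is unbounded on it. By \eqref{H}, $\theta\to0$ as $\tau_0\to\infty$ in this component. It is the required region.
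\end{proof}

We now return to the normal form.

\begin{proposition}\label{propCheck}
Assume \eqref{cond} and fix a sufficiently small $\mu>0$. Near $(\gamma,\beta)=(h(0,\mu),0)$, system \eqref{NF} satisfies {\rm(B1)--(B4)} with $\theta=\beta/\mu$ and with $\delta$ as in Section \ref{sec3}. Moreover, $\nu=O(\sqrt\mu)$.
\end{proposition}

\begin{proof}
Since $\partial_\rho\delta>0$, the functions $\theta,\delta$ are local coordinates in the parameter plane, and (B3) holds. At $\theta=\delta=0$ we have $\rho=\frac12+O(\varepsilon)$. Hence, in system \eqref{resc},
$$
\kappa=\frac\gamma\mu=\frac{\alpha}{2\varepsilon}+O(1),\quad\lambda_1=\frac12+O(\varepsilon),\quad\lambda_2=-\frac{2\varepsilon}\alpha+O(\varepsilon^2),\quad\lambda_3=-\frac32+O(\varepsilon).
$$
So $\nu=4\varepsilon/\alpha+O(\varepsilon^2)$ and $\kappa\nu=2+O(\varepsilon)$. Together with the equation on the axis, this gives (B1) and (B2).

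To check (B4), consider the surface of pairs $(p,P)$, where $p\in W^u(O^+)$ and $P$ is a plane containing $T_pW^u(O^+)$. The linearized flow acts on this surface and depends smoothly on the parameters, including at $\varepsilon=0$. All backward orbits approach the circle $p=O^+$, which carries two equilibria. The horizontal plane is a source, with eigenvalues $\lambda_1$ and $\lambda_2-\lambda_3$. The $(\lambda_1,\lambda_2)$-eigenplane is a saddle. So every backward orbit tends to the source, unless it lies on the unstable curve of the saddle.

At $(\rho,\omega,\varepsilon)=(\frac12,0,0)$ this curve consists of the pairs with $P=\{y=0\}$. We saw in Section \ref{sec3} that $W^s(O)$ is transverse to that plane along $\Gamma$. Its tangent planes therefore lie in the backward basin of the source. This is an open condition, so it persists for $\omega=0$, $\rho=\rho_*(0,\varepsilon)$ and small $\varepsilon>0$.
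\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}]
Fix a small $\mu>0$. By Proposition \ref{propCheck}, $\nu$ is small and Theorem \ref{thCrit} applies in a small neighborhood of $(h(0,\mu),0)$. Apply it with the value $\eta=\eta_0$ provided by Propositions \ref{propModel} and \ref{propWings}. The resulting regions carry a symmetric pair of Lorenz attractors when $\delta>0$ and a four-winged Sim\'o angel when $\delta<0$. By \eqref{signdelta}, these are the cases $\gamma>h(\beta,\mu)$ and $\gamma<h(\beta,\mu)$.
\end{proof}

\end{document}
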